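\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Projective simulation of noisy measurements]
{Projective simulation of noisy measurements on an $n$-level quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bob is asked to perform a generalized measurement (POVM) on a quantum $n$-level system, but he has only classical randomness and projective measurements on that same system. He is therefore allowed to mix the POVM with white noise. Let $t_n$ be the largest visibility at which he can then simulate every POVM exactly. Oszmaniec, Guerini, Wittek and Ac\'\i n asked how $t_n$ scales with $n$, and Kotowski and Oszmaniec proved that $t_n\ge 0.02$.

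We show that $t_n$ tends to $1/4$. As in the proof of the Frenkel--Weiner theorem, we draw $n$ outcomes of the POVM at random. We use a barrier method to draw them, and we pass from inequalities to an exact simulation by a duality lemma.

We also find the best dimension-free success probability for simulation with an ancilla of any fixed size and postselection. For one ancilla qubit it is $1/4$. Finally, we show that in state discrimination a POVM beats projective measurements by a factor of less than $2$.
\end{abstract}

\maketitle

\section{Introduction}

A projective measurement on an $n$-level system has at most $n$ possible outcomes, while a positive operator valued measure (POVM) may have any number. Frenkel and Weiner \cite{FW} proved that this surplus is useless for storing classical information: whatever can be done by preparing and measuring the system can also be done with a classical $n$-state system and shared randomness. In their theorem, however, the states are replaced along with the measurement. If the states are prescribed and only the measurement may be changed, then the surplus does matter.

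Here is a game that shows this. One of three envelopes, chosen uniformly at random, contains a fine of \$1, and Bob has to open an envelope. As a hint, he is handed a qubit in the state $\rho_i$, where $i$ is the number of the bad envelope and $\rho_1,\rho_2,\rho_3$ are pure states at angles of $120^\circ$ on the Bloch sphere. If he ignores the hint, he expects to pay $1/3$ of a dollar. If he performs the POVM $E_i=\frac23(\one-\rho_i)$ and opens the envelope that it indicates, he never pays. If he can only perform projective measurements on the qubit, his least expected loss is $(2-\sqrt3)/6\approx0.045$ dollars. So he keeps most of the value of the hint, but not all of it. How much can he be sure to keep when the system is large?

The standard way to ask this, for all games at once, is due to Oszmaniec, Guerini, Wittek and Ac\'\i n \cite{OGWA}. Replace each element of a POVM on $\C^n$ by
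\[
\Phi_t(E_i)=tE_i+(1-t)\frac{\tr E_i}{n}\one .
\]
The number $t$ is called the \emph{visibility}. Let $t_n$ be the largest visibility at which every POVM becomes a mixture of projective measurements on $\C^n$. In any game with $k$ equally likely envelopes in which some POVM avoids the fine with certainty, projective measurements can then bring the expected loss down from $1/k$ to at most $(1-t_n)/k$.

It was shown in \cite{OGWA} that $t_n\ge1/n$, and the scaling of $t_n$ was posed there as an open problem. The only nontrivial value known is $t_2=\sqrt{2/3}$, see \cite{Hirsch}. The closest earlier work is that of Kotowski and Oszmaniec \cite{KO}, who used the solution of the Kadison--Singer problem \cite{MSS} to prove that $t_n\ge0.02$ for all $n$. In the other direction, Cobucci et al.\ \cite{Cob} found that $t_3$ and $t_4$ are at most about $0.793$ and $0.782$. They also observed that a POVM can become harder to simulate when it is embedded in a larger space. For an embedded qubit POVM they obtained a formula which they verified to be an upper bound for $n\le16$, and which tends to $(3-\sqrt3)/2\approx0.634$.

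Our main result is that $t_n$ converges, and that its limit is $1/4$. The number $4$ enters as the upper edge of the Marchenko--Pastur law.

The proof of the lower bound has a parallel in \cite{FW}. There, an $n$-tuple of outcomes of the POVM is drawn with probabilities given by mixed discriminants. Multilinearity and the identity $\sum E_i=\one$ make the relevant averages computable. They yield only inequalities, but the Supply--Demand Theorem turns these into an exact simulation. We draw the $n$ outcomes one by one, with weights that depend on the room left by the outcomes already drawn. To pass from inequalities to an exact simulation we use semidefinite programming duality, in Lemma~\ref{supply}. Keeping track of the remaining room by an inverse matrix is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, randomized versions of which appear in \cite{LS,CD}. The idea of first selecting outcomes that fit under the identity and then dilating them within $\C^n$ comes from \cite{KO}. We do not use the Kadison--Singer theorem.

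We stress that the main theorem is asymptotic, and its proof does not improve the constant $0.02$ in small dimensions. The simulations in Sections~\ref{post} and~\ref{disc} work in every dimension. They raise the success probability $1/8$ obtained in \cite{KO} for one ancilla qubit to the optimal value $1/4$, and they lower the bound $50$ obtained there for state discrimination to $2$.

\bigskip\noindent
\textbf{Notations and terminology.}
We put $[k]=\{1,\dots,k\}$, and $\one$ stands for an identity matrix. Hermitian matrices are compared in the positive semidefinite order, and $\|\cdot\|$ is the operator norm. A \emph{POVM} is a finite list of matrices $E_i\ge0$ with sum $\one$. It is \emph{projective} if all $E_i$ are projections, zero being allowed. It has \emph{rank one} if
\[
E_i=\alpha_iP_i,\qquad P_i=u_iu_i^*,\qquad \alpha_i>0,\qquad |u_i|=1 .
\]
In this case $\sum\alpha_i=n$. Every POVM arises from one of rank one by merging outcomes. We shall often meet the function
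\[
q(\kappa)=\frac{\kappa}{(1+\sqrt\kappa)^2}\qquad(\kappa\ge0).
\]
Since $q'(\kappa)=(1+\sqrt\kappa)^{-3}$, it is increasing and concave. We have $q(1)=1/4$ and $q(\infty)=1$.

\section{Sets of measurements}

Bob may choose a projective measurement at random and then relabel or merge its outcomes. Relabelling and merging preserve projectivity, so what he can achieve is a convex hull.

\begin{Def}
The set $\mathcal P=\mathcal P_n(k)$ is the convex hull of all projective POVMs on $\C^n$ with $k$ outcomes.
\end{Def}

This set is compact. If $(f_j)$ is a random orthonormal basis whose vectors carry random labels $b_j\in[k]$, then the matrices
\begin{equation}\label{labelled}
G_i=\E\sum_{j:\,b_j=i}f_jf_j^*\qquad(i\in[k])
\end{equation}
form an element of $\mathcal P$.

\begin{Def}
The number $t_n$ is the largest $t\in[0,1]$ such that $(\Phi_t(E_i))_{i\in[k]}\in\mathcal P_n(k)$ for all $k$ and all POVMs $E_1,\dots,E_k$ on $\C^n$.
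\end{Def}

The value $t=0$ has this property, and by convexity so does every $t\le t_n$.

\begin{Th}\label{main}
$\displaystyle\lim_{n\to\infty}t_n=\frac14$.
\end{Th}

The upper bound is the shorter half, so we take it first. It needs a family of rank one matrices that cannot be packed efficiently under the identity, however we choose among them and weight them.

\begin{Lem}\label{hard}
Let $0<\eps<1$, fix an integer $\ell$ with $q(\ell)>1-\eps$, and put $L=\ell m$. Let $V$ be an $m\times L$ matrix of independent centered complex Gaussians of variance $1/m$, with columns $v_i$. Write
\[
F_i=v_iv_i^*/\|V\|^2=\alpha_iP_i,
\]
where $P_i$ is a rank one projection. Then $\sum F_i\le\one$, and the following hold with probability tending to $1$ as $m\to\infty$.
\begin{enumerate}
\item $\sum\alpha_i\ge(1-\eps)m$.
\item Whenever $\phi_1,\dots,\phi_L\ge0$ and $\sum\phi_iP_i\le\one$, we have
\[
\sum\phi_i\le m\bigl(q(s/m)+\eps\bigr),
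\]
where $s$ is the number of nonzero $\phi_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use two standard facts \cite{BS} about the matrix $V_s$ formed by the first $s$ columns of $V$. If $s/m\to\kappa\in(0,\infty)$, then $\|V_s\|^2\to(1+\sqrt\kappa)^2$ in probability. Moreover, the empirical eigenvalue distribution of $V_sV_s^*$ tends to the Marchenko--Pastur law, whose support has largest point $(1+\sqrt\kappa)^2$.

Clearly $\sum F_i=VV^*/\|V\|^2\le\one$. Also $\max_i\bigl||v_i|^2-1\bigr|\to0$ in probability. Hence $\sum\alpha_i/m\to q(\ell)$, which proves (1).

Call $\psi\in[0,2]^L$ \emph{excessive} if its entries are integer multiples of $\eps/(4\ell)$ and
\[
\sum\psi_i\ge m\bigl(q(s/m)+\eps/2\bigr),
\]
where $s$ is the size of its support. Write $\Psi=\operatorname{diag}(\psi)$. Suppose that $\bigl||v_i|^{-2}-1\bigr|\le\eps/4$ for all $i$ and that $\phi$ violates (2). Note that $\phi_i\le1$ and $\sum\phi_i\le m$. Rounding each $\phi_i/|v_i|^2$ down to a multiple of $\eps/(4\ell)$ therefore gives an excessive $\psi$ with $V\Psi V^*\le\one$. There are only $e^{O(m)}$ excessive vectors. So it suffices to show, uniformly in excessive $\psi$, that
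\begin{equation}\label{rare}
\PP(V\Psi V^*\le\one)\le e^{-cm^2}
\end{equation}
for some $c>0$ and all large $m$.

The function $g(x)=\max(\sqrt x-1,0)^2$ is convex on $[0,\infty)$. Put
\[
\delta(V)=\bigl(\tr g(V\Psi V^*)\bigr)^{1/2}.
\]
This is the Hilbert--Schmidt distance of $V\Psi^{1/2}$ from the set of contractions, so it is a $\sqrt2$-Lipschitz function of $V$. The mean $\E\delta^2$ is a convex symmetric function of the $s$ nonzero entries of $\psi$. If $\bar\psi$ is their average, it follows that
\[
\E\delta^2\ge\E\tr g(\bar\psi V_sV_s^*).
\]
Here $\kappa=s/m$ lies in $[\eps/4,\ell]$, we have $\bar\psi\le2$, and
\[
\bar\psi(1+\sqrt\kappa)^2=\bar\psi\kappa/q(\kappa)\ge1+\eps/2 .
\]
Consequently $\E\delta^2\ge c_1m$ for all large $m$, with $c_1>0$ independent of $\psi$. Indeed, otherwise we could pass to a subsequence along which $\E\delta^2/m\to0$ while $\kappa$ and $\bar\psi$ converge, contradicting the Marchenko--Pastur theorem.

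The Gaussian Poincar\'e and concentration inequalities \cite{BLM} give $\operatorname{Var}\delta\le1/m$ and $\PP(\delta\le\E\delta-r)\le e^{-mr^2/2}$ for $r\ge0$. Taking $r=\E\delta$ proves \eqref{rare}.
\end{proof}

\noindent
\textbf{Proof of $\limsup t_n\le1/4$.}
Fix $\eps$, and fix $m$ and $F_1,\dots,F_L$ satisfying (1) and (2). As in \cite{Cob}, we embed these in a larger space. For $n>m$, put $E_i=F_i\oplus0\in M_n(\C)$ for $i\in[L]$, and add one more element to complete the POVM.

There is a random projective POVM $(\Pi_i)$ with $\E\Pi_i=\Phi_{t_n}(E_i)$. For $i\in[L]$, let $C_i$ be the upper left $m\times m$ corner of $\Pi_i$, and let $s$ be the number of nonzero $C_i$. Then $C_i\ge0$, $\sum C_i\le\one$, and
\[
\E C_i=t_nF_i+(1-t_n)\frac{\alpha_i}{n}\one,\qquad
\E s\le\sum_{i\in[L]}\E\tr\Pi_i=\sum\alpha_i\le m .
\]
The tuples $(C_i)$ lie in a compact set that does not depend on $n$. Pass to a subsequence along which $t_n\to t=\limsup t_n$ and these tuples converge in distribution. The limit, still denoted by $(C_i)$, satisfies $\E C_i=tF_i$. It also satisfies $\E s\le m$, because $s$ is lower semicontinuous.

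As $F_i$ has rank one and $C_i\ge0$, we must have $C_i=\phi_iP_i$ almost surely. By Lemma~\ref{hard} and the concavity of $q$,
\[
t(1-\eps)m\le t\sum\alpha_i=\E\sum\phi_i\le m\bigl(q(1)+\eps\bigr).
\]
Now let $\eps\to0$.
\qed

\bigskip
The lower bound needs two lemmas. The first plays the role that the Supply--Demand Theorem has in \cite{FW}. It says that we need not produce white noise exactly. It is enough that no outcome receives more than its share of noise in any direction.

\begin{Lem}\label{supply}
Let $0<t\le1$. Suppose that for every rank one POVM $(\alpha_iu_iu_i^*)$ on $\C^n$ there is a $G\in\mathcal P$ such that
\begin{equation}\label{share}
x^*G_ix\le\frac{1-t}{n}\tr G_i\qquad\text{for all $i$ and all unit vectors }x\perp u_i .
\end{equation}
Then $t_n\ge t$.
\end{Lem}

\begin{proof}
Let $Z_1,\dots,Z_k$ be Hermitian matrices. By the separation theorem, it suffices to find $G\in\mathcal P$ such that $\sum\tr(Z_iG_i)$ is at least the maximum of
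\[
\sum\tr\bigl(Z_i\Phi_t(E_i)\bigr)=\sum\tr\bigl(\Phi_t(Z_i)E_i\bigr)
\]
over all POVMs $E$. Let $E$ attain this maximum. By semidefinite programming duality \cite{YKL}, the maximum equals $\tr Y$ for a Hermitian matrix $Y$ such that
\[
X_i=Y-\Phi_t(Z_i)\ge0,\qquad X_iE_i=0\qquad(i\in[k]).
\]
We may assume that $E$ has rank one: split each $E_i$ into rank one pieces, repeat $Z_i$ accordingly, and merge the outcomes again at the end.

Take $G$ as in \eqref{share}. Since $X_iu_i=0$, the matrix $X_i$ is a nonnegative combination of matrices $xx^*$ with $x\perp u_i$. Hence
\[
\tr\bigl(\Phi_t^{-1}(X_i)G_i\bigr)=\frac1t\Bigl(\tr(X_iG_i)-\frac{1-t}{n}\tr X_i\tr G_i\Bigr)\le0 .
\]
As $Z_i=\Phi_t^{-1}(Y)-\Phi_t^{-1}(X_i)$ and $\sum G_i=\one$, we get
\[
\sum\tr(Z_iG_i)\ge\tr\Phi_t^{-1}(Y)=\tr Y.\qedhere
\]
\end{proof}

The second lemma completes a contraction to a unitary matrix, sharing out the missing part proportionally among the columns. It uses the M\"obius maps of the matrix ball \cite{Hua}. Applying them to a random cycle, rather than to a Haar unitary, makes the second moments explicit.

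\begin{Lem}\label{complete}
Let $A\in M_n(\C)$ with $\|A\|<1$. Put $H=\one-AA^*$ and assume that $\theta=\tr H>2$. Then there is a random unitary matrix $U$ such that, for all unit vectors $x$ and $y$,
\[
\E|x^*(U-A)y|^2\le\frac1{1-e^{-\theta}}\left(\frac{(x^*Hx)(1-|Ay|^2)}{\theta-2}+e^{1-\theta}\right).
\]
\end{Lem}

\begin{proof}
By the singular value decomposition, we may assume that $A=\operatorname{diag}(a_j)$ with $0\le a_j<1$. Put $c_j=(1-a_j^2)^{1/2}$ and $C=\operatorname{diag}(c_j)$, so that $\theta=\sum c_j^2$. For unitary $W$, expanding both sides shows that
\[
(A+W)^*C^{-2}(A+W)=(\one+AW)^*C^{-2}(\one+AW).
\]
Therefore the matrix
\[
U=C^{-1}(A+W)(\one+AW)^{-1}C=A+\sum_{r\ge0}(-1)^rCW(AW)^rC
\]
is unitary.

Place $n$ independent uniform points on an oriented circle of length $1$, and let $\pi(j)$ be the index of the point that follows the $j$-th one. Let $We_j=\zeta_je_{\pi(j)}$, where the $\zeta_j$ are independent uniform complex numbers of modulus $1$. Then
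\[
CW(AW)^rCe_j=\bigl(\zeta_j\zeta_{\pi(j)}\cdots\zeta_{\pi^r(j)}\bigr)\,
c_j\,a_{\pi(j)}\cdots a_{\pi^r(j)}\,c_{\pi^{r+1}(j)}\,e_{\pi^{r+1}(j)} .
\]
The monomial in brackets determines $r$. It also determines $j$, unless $n$ divides $r+1$. Distinct monomials are orthogonal, and each additional full turn multiplies the squared modulus of a term by $\omega=\prod a_j^2\le e^{-\theta}$. Averaging over the $\zeta_j$ for fixed $\pi$, we obtain
\begin{multline*}
(1-\omega)\,\E_\zeta|x^*(U-A)y|^2\\
=\sum_{j\ne l}|x_l|^2c_l^2\,|y_j|^2c_j^2\prod_{h\in(j,l)}a_h^2
+\Bigl|\sum_j\bar x_jy_jc_j^2\prod_{h\ne j}a_h\Bigr|^2,
\end{multline*}
where $(j,l)$ is the set of indices on the open arc from $j$ to $l$.

The last term is at most $e^{1-\theta}$. The length $v$ of the arc is uniform on $[0,1]$, and given $v$, the other points fall on it independently with probability $v$. So
\[
\E\prod_{h\in(j,l)}a_h^2=\int_0^1\prod_{h\ne j,l}(1-vc_h^2)\,dv\le\int_0^1e^{-v(\theta-2)}\,dv\le\frac1{\theta-2}.
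\]
It remains to note that $\sum|x_l|^2c_l^2=x^*Hx$ and $\sum|y_j|^2c_j^2=1-|Ay|^2$.
\end{proof}

Next we recall the \emph{mixed discriminant} $D$, the symmetric $n$-linear form on $M_n(\C)$ whose restriction to the diagonal is the determinant. Frenkel and Weiner draw the tuple $(i_1,\dots,i_n)$ with probability $D(E_{i_1},\dots,E_{i_n})$. Each single entry then has the law $i\mapsto D(E_i,\one,\dots,\one)$. Our weights can be written in a similar form, with $\one$ replaced by a matrix $R>0$ that changes from draw to draw. With $T=R^{-1}$, the weights are
\begin{equation}\label{md}
\frac{n\,D(E_i,R,\dots,R)}{\det R}=\tr(E_iT).
\end{equation}
We also need two elementary facts. For $S>0$, $c\ge0$ and a unit vector $u$, the Sherman--Morrison formula gives
\begin{equation}\label{SM}
(S+c\,Suu^*S)^{-1}=S^{-1}-\frac{c}{1+c\,u^*Su}\,uu^* ,
\end{equation}
and by diagonalizing $S$ we see that
\begin{equation}\label{shift}
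S\ge\hat S+c\hat S^2\qquad\text{if }\hat S=(S^{-1}+c\one)^{-1}.
\end{equation}

\bigskip\noindent
\textbf{Proof of $\liminf t_n\ge1/4$.}
Fix $0<\eps<1/20$, and let $E_i=\alpha_iP_i$ $(i\in[k])$ be a rank one POVM on $\C^n$. We shall verify \eqref{share} for large $n$. All $o(\cdot)$ terms refer to $n\to\infty$ with $\eps$ fixed. They are nonrandom and uniform in the POVM and in all indices and unit vectors.

\medskip\noindent
\emph{Step 1: drawing the outcomes.}
Put
\[
\lambda=\frac1{(1+\eps)n},\qquad z_j=2-\frac\lambda2(n-j).
\]
We construct random matrices $S_j,T_j,K_j$ for $0\le j\le n$, and labels $b_j\in\{0\}\cup[k]$ for $0\le j<n$. The label $0$ is a blank. Start with $S_0=T_0=\one$ and $K_0=z_0\one$. Let $\tau$ be the first $j$ for which
\[
\tr T_j>(1+\eps)n\qquad\text{or}\qquad\tr K_j<3n/2\qquad\text{or}\qquad j=n .
\]
From time $\tau$ on, the three matrices stay constant and all labels are blank. Write $w_{ij}=u_i^*T_ju_i$.

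For $j<\tau$, put $\hat S_j=(S_j^{-1}+\one/n)^{-1}$. Choose $b_j=i\in[k]$ with probability
\[
\lambda\tr(E_iT_j)=\lambda\alpha_iw_{ij},
\]
as in \eqref{md}, and $b_j=0$ with the remaining probability $1-\lambda\tr T_j\ge0$. If $b_j=i\ne0$, put
\[
\Delta_j=\frac{\hat S_jP_i\hat S_j}{w_{ij}},\qquad\Gamma_j=\frac{P_i}{2w_{ij}} .
\]
If $b_j=0$, put $\Delta_j=\Gamma_j=0$. Finally, let
\[
S_{j+1}=\hat S_j+\Delta_j,\quad
T_{j+1}=T_j+\Delta_j-\lambda\hat S_j^2,\quad
K_{j+1}=K_j-\Gamma_j+\frac\lambda2\one .
\]

We claim that for $j\le\tau$ we have $S_j>0$ and
\begin{equation}\label{inv}
T_j\ge S_j+\eps\lambda\sum_{l<j}\hat S_l^2,\qquad
S_j^{-1}\le\Bigl(1+\frac jn\Bigr)\one-\sum_{l<j}\Gamma_l .
\end{equation}
In particular $w_{ij}>0$, so the construction makes sense. Both inequalities follow by induction on $j$. For the first, \eqref{shift} and $1/n=(1+\eps)\lambda$ give
\[
T_{j+1}-S_{j+1}=T_j-\hat S_j-\lambda\hat S_j^2\ge T_j-S_j+\eps\lambda\hat S_j^2 .
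\]
For the second, note that $w_{ij}\ge u_i^*\hat S_ju_i$, because $T_j\ge S_j\ge\hat S_j$. So \eqref{SM} gives $S_{j+1}^{-1}\le\hat S_j^{-1}-\Gamma_j$.

The inequality $w_{ij}\ge u_i^*\hat S_ju_i$ also shows that $0\le\Delta_j\le\hat S_j$. By \eqref{inv}, we have $w_{ij}\ge1/2$ at all times, whence $\tr\Gamma_j\le1$. Since $K_j=z_j\one-\sum_{l<j}\Gamma_l$ for $j\le\tau$, and $1+j/n\le z_j\le2$, we get
\begin{equation}\label{Kbounds}
0<K_j\le2\cdot\one,\qquad\tr K_n\ge\frac{3n}2-1 .
\end{equation}

Let $\E_j$ denote expectation given $b_0,\dots,b_{j-1}$. The weights $w_{ij}$ cancel in the means of $\Delta_j$ and $\Gamma_j$, so the identity $\sum\alpha_iP_i=\one$ yields
\[
\E_j\Delta_j=\lambda\hat S_j^2,\qquad\E_j\Gamma_j=\frac\lambda2\one\qquad(j<\tau).
\]
Thus $(T_j)$ and $(K_j)$ are martingales. Taking expectations in \eqref{inv} at time $\tau$, we obtain
\begin{equation}\label{square}
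\lambda\,\E\sum_{j<\tau}\hat S_j^2\le\one/\eps .
\end{equation}

\medskip\noindent
\emph{Step 2: early stopping is rare.}
Define $p\in(1,2)$ by $2^{p-1}=1+\eps/2$. We show that, for every unit vector $x$,
\begin{equation}\label{jumps}
\E\sum_{j<\tau}(x^*\Delta_jx)^p\le\frac2\eps,\qquad
\E\sum_{j<\tau}(\tr\Delta_j)^p\le\frac{2n}\eps .
\end{equation}

Let $j<\tau$. Put $h=x^*\hat S_jx$ and $\beta_j=\lambda h^{p-1}x^*\hat S_j^2x$. From $0\le x^*\Delta_jx\le h$ we get
\[
\E_j(x^*\Delta_jx)^p\le\beta_j,\qquad
\E_j(x^*S_{j+1}x)^p\le h^p+p\,2^{p-1}\beta_j .
\]
On the other hand, \eqref{shift} and convexity give
\[
(x^*S_jx)^p\ge h^p+p(1+\eps)\beta_j .
\]
So the nonnegative process $(x^*S_jx)^p$, which starts at $1$, loses at least $\eps\beta_j/2$ in conditional mean at step $j$. Hence $\E\sum_{j<\tau}\beta_j\le2/\eps$, and the first estimate follows.

For the second, put $\beta_j'=\lambda\tr\hat S_j^{p+1}$. H\"older's inequality gives
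\[
(u_i^*\hat S_j^2u_i)^p\le(u_i^*\hat S_j^{p+1}u_i)(u_i^*\hat S_ju_i)^{p-1}\le(u_i^*\hat S_j^{p+1}u_i)\,w_{ij}^{p-1},
\]
so $\E_j(\tr\Delta_j)^p\le\beta_j'$. The power $p-1$ is operator monotone and $\Delta_j\le\hat S_j$. Therefore
\[
\tr S_{j+1}^p-\tr\hat S_j^p=p\int_0^1\tr\bigl((\hat S_j+v\Delta_j)^{p-1}\Delta_j\bigr)dv
\le p\,2^{p-1}\tr(\hat S_j^{p-1}\Delta_j),
\]
and the right hand side has conditional mean $p\,2^{p-1}\beta_j'$. Applying \eqref{shift} to the eigenvalues, we also have $\tr S_j^p\ge\tr\hat S_j^p+p(1+\eps)\beta_j'$. As $\tr S_0^p=n$, we conclude as before. This proves \eqref{jumps}.

The inequality of von Bahr and Esseen \cite{vBE} states that
\[
\E\Bigl|\sum X_j\Bigr|^p\le2\sum\E|X_j|^p
\]
for martingale differences $X_j$ and $1\le p\le2$. Centering a variable multiplies its $p$-th absolute moment by at most $4$. So \eqref{jumps} gives
\begin{equation}\label{moments}
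\E|x^*T_nx-1|^p\le\frac{16}\eps,\qquad\E|\tr T_n-n|^p\le\frac{16n}\eps .
\end{equation}
The martingale $\tr K_j$ starts at $z_0n\ge3n/2+\eps n/4$, and its increments have absolute value at most $1$. Applying Doob's maximal inequality to it and to $\tr T_j$, we find that
\begin{equation}\label{early}
\PP(\tau<n)\le\frac{16}{\eps^2n}+\frac{16n}{\eps(\eps n)^p}=o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: the frequency of an outcome.}
Let $\nu_i$ be the expected number of $j$ with $b_j=i$. We have $\E w_{ij}=1$ for all $j$, and $w_{ij}=w_{in}$ for $j\ge\tau$. Hence
\[
\nu_i=\lambda\alpha_i\,\E\sum_{j<\tau}w_{ij}=\lambda\alpha_i\Bigl(n-\E\bigl[(n-\tau)w_{in}\bigr]\Bigr).
\]
By \eqref{moments}, \eqref{early} and H\"older's inequality, the last expectation is $o(n)$. So, for large $n$,
\begin{equation}\label{freq}
(1-2\eps)\alpha_i\le\nu_i\le\alpha_i .
\end{equation}
In particular, the expected number of blanks is at most $2\eps n$.

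\medskip\noindent
\emph{Step 4: the noise of an outcome.}
Let $A$ be the $n\times n$ matrix whose column $A_j$ $(0\le j<n)$ is $u_i/\sqrt{2w_{ij}z_\tau}$ if $b_j=i\ne0$, and is zero if $b_j=0$. Then
\[
H=\one-AA^*=K_n/z_\tau .
\]
By \eqref{Kbounds}, we have $\|A\|<1$ and $\tr H\ge3n/4-1/2$. Given the labels, choose $U$ by Lemma~\ref{complete}, and let $f_j$ be its columns. The lemma and \eqref{Kbounds} show that, for every unit vector $x\perp A_j$,
\begin{equation}\label{column}
\E_n|x^*f_j|^2\le\frac2{3n}\,(x^*K_nx)\,(1-|A_j|^2)+o(1/n).
\end{equation}
Replace each blank, independently of everything else, by the label $i$ with probability $\alpha_i/n$. The labelled basis defines $G\in\mathcal P$ as in \eqref{labelled}, and $\tr G_i\ge\nu_i$.

Fix $i$ and a unit vector $x\perp u_i$, and put $y_j=x^*K_jx$. The main point is that the martingales $(w_{ij})_j$ and $(y_j)_j$ jump in opposite directions. Indeed, for $l<\tau$, the conditional covariance of their increments is
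\[
\frac{\lambda^2}2\,u_i^*\hat S_l^2u_i-\E_l\bigl[(u_i^*\Delta_lu_i)(x^*\Gamma_lx)\bigr]
\le\frac{\lambda^2}2\,u_i^*\hat S_l^2u_i .
\]
Summing over $l$ and using \eqref{square}, we get
\begin{equation}\label{cov}
\E[w_{ij}y_j]\le z_0+\frac\lambda{2\eps}\qquad\text{for all }j.
\end{equation}

On the event $b_j=i$ we have $|A_j|^2\ge1/(4w_{ij})$ and $y_{j+1}=y_j+\lambda/2$. Write $\chi_j$ for the indicator of this event. Using $y_n>0$, the martingale property, the bound $w_{ij}\ge1/2$, and then \eqref{cov}, we obtain
\begin{align*}
\E\bigl[\chi_j\,y_n(1-|A_j|^2)\bigr]
&\le\E\Bigl[\chi_j\,y_{j+1}\Bigl(1-\frac1{4w_{ij}}\Bigr)\Bigr]\\
&\le\lambda\alpha_i\,\E\Bigl[\Bigl(w_{ij}-\frac14\Bigr)\Bigl(y_j+\frac\lambda2\Bigr)\Bigr]\\
&\le\lambda\alpha_i\Bigl(\frac34z_0+o(1)\Bigr).
\end{align*}
Here $\lambda n\le1$ and $z_0\le(3+\eps)/2$. By \eqref{column} and \eqref{freq}, the columns with $b_j=i$ therefore contribute at most
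\[
\frac{\alpha_i}n\Bigl(\frac34+\frac\eps4+o(1)\Bigr)
\]
to $x^*G_ix$. As $y_n\le2$, the former blanks contribute at most
\[
2\eps n\cdot\frac{\alpha_i}n\Bigl(\frac4{3n}+o(1/n)\Bigr)=\frac{\alpha_i}n\Bigl(\frac{8\eps}3+o(1)\Bigr).
\]
Adding these and using \eqref{freq} again, we have for large $n$
\[
x^*G_ix\le\frac{\alpha_i}n\Bigl(\frac34+3\eps\Bigr)\le\frac{3/4+3\eps}{1-2\eps}\cdot\frac{\tr G_i}n .
\]
Lemma~\ref{supply} now gives
\[
\liminf t_n\ge1-\frac{3/4+3\eps}{1-2\eps},
\]
and letting $\eps\to0$ completes the proof.
\qed

\begin{Rem}
The POVMs used for the upper bound have a bounded number of outcomes, and all but one of their elements live on a subspace of bounded dimension. Thus, as $n\to\infty$, embedded POVMs of the kind considered in \cite{Cob} come arbitrarily close to being the hardest to simulate. We do not know whether $t_n\ge1/4$ holds for every $n$.
\end{Rem}

\section{Postselection with a small ancilla}\label{post}

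Suppose now that no noise is tolerated. Instead, Bob gets an $r$-level ancilla in a fixed pure state, and he may declare failure. Let $\sigma_n(r)$ be the largest $\sigma$ such that, for every POVM $(E_i)$ on $\C^n$, the POVM
\[
\sigma E_1,\ \dots,\ \sigma E_k,\ (1-\sigma)\one
\]
is the compression to $\C^n\subset\C^{rn}$ of an element of $\mathcal P_{rn}(k+1)$.

Singal, Maciejewski and Oszmaniec \cite{SMO} conjectured that one ancilla qubit gives a success probability bounded away from zero. For their protocol they observed values near $25\%$ on random POVMs. Kotowski and Oszmaniec \cite{KO} proved that $\sigma_n(2)\ge1/8$ and $\sigma_n(r)\ge1-O(r^{-1/2})$. The tools of the previous section give the best constant for each $r$.

\begin{Th}\label{anc}
For all $r\ge2$ and all $n$, we have
\[
\sigma_n(r)\ge q(r-1)=\frac{r-1}{(1+\sqrt{r-1})^2}.
\]
Moreover, $\sigma_n(r)\to q(r-1)$ as $n\to\infty$. In particular, the optimal dimension-free success probability with one ancilla qubit is $1/4$.
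\end{Th}

\begin{proof}
Put $\kappa=r-1$ and $\gamma=\kappa^{-1/2}$. For the lower bound, we may assume that $E_i=\alpha_iP_i$ has rank one. Draw labels $b_j$ $(0\le j<\kappa n)$ independently from the law $\alpha_i/n$. Starting from $S_0=\one$, put
\[
\hat S_j=\Bigl(S_j^{-1}+\frac\gamma n\one\Bigr)^{-1},\qquad
S_{j+1}=\hat S_j+\gamma\hat S_jP_{b_j}\hat S_j .
\]
By \eqref{shift}, we have $\E_jS_{j+1}=\hat S_j+\gamma\hat S_j^2/n\le S_j$. Hence $\E\hat S_j\le\one$. By \eqref{SM},
\[
0<S_{\kappa n}^{-1}=(1+\gamma\kappa)\one-\sum_j\phi_jP_{b_j},\qquad
\phi_j=\frac{\gamma}{1+\gamma\,u_{b_j}^*\hat S_ju_{b_j}} .
\]
As $b_j$ is independent of $\hat S_j$, Jensen's inequality gives
\[
\E[\phi_j\mid b_j=i]\ge\frac{\gamma}{1+\gamma}.
\]
So the matrices $C_i=(1+\gamma\kappa)^{-1}\sum_{j:\,b_j=i}\phi_jP_i$ satisfy $\sum C_i\le\one$ and
\[
\E C_i\ge\frac{\kappa\gamma}{(1+\gamma)(1+\gamma\kappa)}E_i=q(\kappa)E_i .
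\]
Multiplying each $C_i$ by a constant at most $1$, we achieve equality. The ranks of $C_1,\dots,C_k$ and $\one-\sum C_i$ add up to at most $\kappa n+n=rn$. By Naimark's theorem, this POVM is a compression of a projective one on $\C^{rn}$.

For the upper bound, use Lemma~\ref{hard} with $m=n$. Almost surely, $V$ has the following additional property: for every nonnegative diagonal matrix $\Psi$, the eigenvalue $1$ of $V\Psi V^*$ has multiplicity at most $\sqrt L$.

To see this, fix the support of $\Psi$, of size $s$, and an integer $\mu>\sqrt L$. An $n\times s$ matrix having the singular value $1$ at least $\mu$ times maps a $\mu$-dimensional subspace isometrically onto another, and maps the orthogonal complement of the first into that of the second. Such matrices form a semialgebraic set of real dimension at most
\[
2\mu(s-\mu)+2\mu(n-\mu)+\mu^2+2(n-\mu)(s-\mu)=2ns-\mu^2 .
\]
Rescaling the columns adds at most $s\le L<\mu^2$ dimensions, so the resulting set has measure zero. This proves the property.

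Fix $V$ with all these properties, complete $F_1,\dots,F_L$ to a POVM, and consider a simulation of it with success probability $\sigma$. The compressions of the random projections belonging to the first $L$ outcomes have means $\sigma F_i$, so they are of the form $\phi_iP_i$. If $s$ of them are nonzero, then $\one-\sum\phi_iP_i$ is a compression of a projection of rank at most $rn-s$. Thus $\sum\phi_iP_i$ has the eigenvalue $1$ with multiplicity at least $s-\kappa n$, and so $s\le\kappa n+\sqrt L$. Lemma~\ref{hard} gives
\[
\sigma(1-\eps)\le q\bigl(\kappa+\sqrt{\ell/n}\bigr)+\eps .
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{State discrimination}\label{disc}

We finally compare white noise with noise that Bob may choose as he likes. This is the relevant notion for games without fines. Suppose that the state $\rho_i$ is prepared with probability $p_i$ and Bob is paid for guessing $i$. His chance of success with the POVM $E$ is $\sum p_i\tr(\rho_iE_i)$, so any $G\in\mathcal P$ with $G_i\ge cE_i$ for all $i$ retains a fraction $c$ of it.

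The bound of \cite{KO} gives $c=0.02$, and Theorem~\ref{main} gives $c=1/4-o(1)$. One can do better by using the distribution of Frenkel and Weiner.

\begin{Th}\label{half}
For every POVM $(E_i)$ on $\C^n$, there is a $G\in\mathcal P$ with
\[
G_i\ge\frac{n+1}{2n}E_i\qquad\text{for all }i .
\]
Consequently, in minimum error state discrimination, the optimal success probability is less than twice that of the best projective measurement.
\end{Th}

\begin{proof}
We may assume that $E_i=\alpha_iu_iu_i^*$ has rank one. Draw $(b_n,\dots,b_1)$ with probability $D(E_{b_n},\dots,E_{b_1})$, and apply the Gram--Schmidt process to $u_{b_n},\dots,u_{b_1}$ in this order.

As in \cite{HKPV}, this can be done one step at a time. Put $Q_n=\one$. Given the projection $Q_j$ of rank $j$, choose $b_j=i$ with probability $\tr(Q_jE_i)/j$, and put
\[
f_j=\frac{Q_ju_i}{|Q_ju_i|},\qquad Q_{j-1}=Q_j-f_jf_j^* .
\]
The product of the $n$ probabilities is
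\[
\frac1{n!}\,|\det(u_{b_n},\dots,u_{b_1})|^2\prod_j\alpha_{b_j},
\]
which is the stated mixed discriminant.

Given $Q_j$, the contribution of $f_j$ to $G_i$ in \eqref{labelled} is $Q_jE_iQ_j/j$. Summing over $i$, we see that the conditional mean of $Q_{j-1}$ is $(1-1/j)Q_j$. Hence $\E Q_j=(j/n)\one$. For every vector $x$,
\[
\E\,x^*Q_jE_iQ_jx=\alpha_i\,\E|u_i^*Q_jx|^2\ge\alpha_i\,|\E\,u_i^*Q_jx|^2=\frac{j^2}{n^2}\,x^*E_ix .
\]
Therefore $G_i\ge\sum_{j=1}^n(j/n^2)E_i=\frac{n+1}{2n}E_i$.
\end{proof}

\begin{Rem}
Theorems~\ref{main} and~\ref{half} show that the type of noise matters even in the limit. Visibility $1/2$ is always attainable with a suitably chosen noise, while white noise allows only $1/4+o(1)$. The constant $1/4$ is optimal in Theorems~\ref{main} and~\ref{anc}, but we make no such claim for the constant $1/2$ of Theorem~\ref{half}, and we leave its best value open.
\end{Rem}

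\end{document}
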